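\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\bb}{\mathbf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
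\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global Hydrodynamic Limit of a BGK Model]{Global Hydrodynamic Limit of a BGK Model for Barotropic Gas Dynamics with Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BGK-type model, barotropic Euler equations, hydrodynamic limit, shocks, vacuum, spherical symmetry, compensated compactness}

\begin{abstract}
We prove that spherically symmetric mild solutions of Bouchut's BGK model converge strongly, along a subsequence and for all times, to a finite-energy weak solution of the barotropic Euler equations as the relaxation time vanishes. The result holds in every dimension $n\ge2$, for all $1<\gamma\le\frac{n+2}{n}$, and for arbitrary data with bounded mass and kinetic entropy. Shocks, vacuum and focusing at the origin are allowed. The proof rests on a scale-invariant estimate for the oscillation of the Maxwellian over a mean free path, and on a corrector through which the dissipation of the single kinetic entropy controls the production of the weak entropies of the Euler system.
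\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{System and Notions}
This paper concerns the limit $\tau\to0$ of the kinetic equation
\begin{equation}\label{BGK}
\p_tf+v\cdot\nabla_xf=\frac1\tau(M[f]-f),\qquad f(0,\cdot,\cdot)=f_0,
\end{equation}
which Bouchut \cite{Bou} designed as a relaxation of the barotropic Euler equations
\begin{equation}\label{Euler}
\begin{cases}
\p_t\rho+\nabla\cdot(\rho\bu)=0,\\
\p_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu+p\,\mathbb I)=0,
\end{cases}
\qquad p=\kappa\rho^\gamma .
\end{equation}
The unknown is $f(t,x,v)\ge0$ with $x,v\in\R^n$, and $\kappa>0$, $1<\gamma\le\frac{n+2}n$. Put $d=\frac2{\gamma-1}-n$ and $c_1=\frac{2\gamma\kappa}{\gamma-1}$. Then $M[f]=M[\rho_f,\bu_f]$, where
\[
(\rho_f,\rho_f\bu_f)=\int(1,v)f\dd v,\qquad
M[\rho,\bu](v)=c_2\big(c_1\rho^{\gamma-1}-|v-\bu|^2\big)_+^{d/2}.
\]
The constant $c_2$ normalizes the mass of $M[\rho,\bu]$ to $\rho$. For $d=0$ the power is read as an indicator function, and $\bu_f=0$ wherever $\rho_f=0$. The kinetic entropy is
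\[
H(f,v)=\frac{|v|^2}2f+\frac{f^{1+2/d}}{2c_2^{2/d}(1+2/d)},
\]
with the last term replaced by $\infty\cdot\one_{f>c_2}$ when $d=0$. One has (see \cite{Bou,KS})
\begin{equation}\label{minprin}
\begin{gathered}
\int(1,v,v\otimes v)M[\rho,\bu]\dd v=(\rho,\rho\bu,\rho\bu\otimes\bu+p\,\mathbb I),\\
\int H(f,v)\dd v\ge\int H(M[f],v)\dd v=\eta_*(\rho_f,\bu_f),
\end{gathered}
\end{equation}
where $\eta_*(\rho,\bu)=\frac12\rho|\bu|^2+\frac{p}{\gamma-1}$ is the mechanical energy. We use the solutions of Koo and Song \cite{KS}.

\begin{definition}
A function $f\ge0$ with $\iint(f+H(f,v))\dd x\dd v\in L^\infty(0,\infty)$ is a \textbf{mild solution} of \eqref{BGK} if
\begin{equation}\label{mild}
f(t,x,v)=e^{-t/\tau}f_0(x-tv,v)+\frac1\tau\int_0^te^{-(t-s)/\tau}M[f](s,x-(t-s)v,v)\dd s.
\end{equation}
It is \textbf{spherically symmetric} if $f(t,Ox,Ov)=f(t,x,v)$ for all $O\in O(n)$.
\end{definition}

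\subsection{History and Review}
After earlier work in \cite{BB00,CH}, Koo and Song \cite{KS} proved that \eqref{BGK} has a global mild solution for every $f_0\ge0$ of finite mass and kinetic entropy. Their aim was to supply the solutions needed in the hydrodynamic limit theorem of Berthelin and Vasseur \cite{BV}. That theorem is proved by relative entropy. It requires well-prepared data and a Lipschitz solution of \eqref{Euler} with positive density, so it stops at the first singularity. See \cite{Alv,CK} for recent Euler limits of related models.

The results we know beyond shock formation concern one space variable. Berthelin and Bouchut obtained entropy solutions from a vector-valued BGK model which has invariant regions and a full family of kinetic entropies \cite{BB02a}, and they studied relaxation with a single kinetic entropy in \cite{BB02b}. Weak shock profiles for the one-dimensional model were constructed in \cite{CHS}. For the Boltzmann equation, limits to planar flows with weak shocks are proved in \cite{Yu,HWWY,CKK}.

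On the fluid side, the large-data theory rests on compensated compactness \cite{DiP,LPT,LPS}. LeFloch and Westdickenberg \cite{LW} and Chen and Perepelitsa \cite{CP10} extended it to finite-energy solutions. Spherically symmetric solutions including the origin were constructed in \cite{LW}, obtained by artificial viscosity in \cite{CP15,Sch}, and obtained from Navier--Stokes equations with density-dependent viscosity by Chen and Wang \cite{CW}. Such flows can implode from smooth data \cite{MRRS}, so uniform pointwise bounds are not to be expected.

To our knowledge, it has remained open for $n\ge2$ whether solutions of \eqref{BGK} still converge to a solution of \eqref{Euler} once the classical solution has broken down. We settle this for spherically symmetric flows.

\subsection{Main Results}

\begin{theorem}\label{main}
Let $n\ge2$, $1<\gamma\le\frac{n+2}n$ and $\kappa>0$. Let $\tau\to0$ along a sequence, and let $f^\tau$ be any spherically symmetric mild solutions of \eqref{BGK} whose data satisfy
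\begin{equation}\label{data}
\sup_\tau\iint\big(f_0^\tau+H(f_0^\tau,v)\big)\dd x\dd v<\infty,\qquad
\int(1,v)f_0^\tau\dd v\to(\rho_0,\mathbf m_0)\ \text{ in }\mathcal D'(\R^n).
\end{equation}
Then there are a subsequence and a spherically symmetric pair $(\rho,\bu)$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho_{f^\tau}\to\rho$ in $L^\gamma_\loc([0,\infty)\times\R^n)$, and for all $T,L>0$
\[
\int_0^T\!\!\int_{|x|<L}\int_{\R^n}(1+|v|^2)\,\big|f^\tau-M[\rho,\bu]\big|\dd v\dd x\dd t\to0.
\]
\item[(ii)] $(\rho,\bu)$ solves \eqref{Euler} in the sense of distributions on $[0,\infty)\times\R^n$, origin included, with initial density $\rho_0$ and initial momentum $\mathbf m_0$.
\item[(iii)] For a.e.\ $t>0$,
\begin{equation}\label{globalE}
\int\eta_*(\rho,\bu)(t,x)\dd x\le\liminf_{\tau\to0}\iint H(f_0^\tau,v)\dd x\dd v.
\end{equation}
On $(0,\infty)\times(\R^n\setminus\{0\})$ the function $\rho|\bu|^3+\rho^{\gamma+1}$ is locally integrable, and in the sense of distributions
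\begin{equation}\label{localE}
\p_t\eta_*+\nabla\cdot\big((\eta_*+p)\bu\big)\le0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Every spherically symmetric datum of finite mass and kinetic entropy has a spherically symmetric mild solution. Indeed, the solution in \cite[Sections 3--4]{KS} is obtained by $L^1$ limits from Picard iterates, in which the arguments of the Maxwellian are $\rho/(1+\ve\rho)$ and $\rho\bu/(\rho+\ve(1+|\rho\bu|))$. Each step commutes with $O(n)$.
\end{remark}

\begin{remark}
The data need not be well prepared, and the convergence in \eqref{data} always holds along a subsequence. Any spherically symmetric Euler datum of finite mass and energy is reached by $f_0^\tau=M[\rho_0,\bu_0]$. In that case the right side of \eqref{globalE} is the initial energy.
\end{remark}

\begin{remark}
We do not prove that the limit is unique, and \eqref{localE} is not asserted at $x=0$. The problem without symmetry remains open.
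\end{remark}

\subsection{Strategy of Proof}
\subsubsection{Oscillation Estimate for the Maxwellian}
Compensated compactness requires control of the production of a large family of entropies, while \eqref{BGK} dissipates only one. Formally, each production is the non-equilibrium stress, of size $\sqrt\tau$, times a gradient of the fluid state. In the viscous theory this gradient is bounded by means of the viscosity. Mild solutions come with no such bound.

We estimate instead the increments of the state over one mean free path. This length is of order $\tau\rho^{(\gamma-1)/2}$, so it degenerates at vacuum and is unbounded at high density. We therefore cut the state space into dyadic cells, all equivalent under scaling and Galilean transformations. In each cell we separate resonant and non-resonant velocities, as in velocity averaging \cite{GLPS}. Since the Maxwellians form a two-parameter family, the resonant part is a small fraction of the increment itself. It is absorbed after summation over the cells (Proposition \ref{osc}).

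\subsubsection{A Corrector for the Weak Entropies}
Each cell needs its own mollifier, and an entropy multiplied by a cutoff is no longer an entropy. However, in entropy variables every entropy pair is the gradient of a scalar potential, and so is every pair of moments $\int(1,w)\Psi M$, where $w$ is the radial velocity. We localize the difference of the two potentials. Each piece then obeys a commutator estimate in the spirit of \cite{CET}, with an error quadratic in the increments (Proposition \ref{corr}). The general plan of controlling all entropies by the dissipation of one goes back to work on relaxation systems; see \cite{Tza,BB02b}.

\subsubsection{The Geometry and the Origin}
The curvature terms are controlled by a kinetic version of the density estimate of \cite{LW}, valid where the gas is near equilibrium. A multiplier of Morawetz type, as in \cite{LP}, excludes concentration of energy at the origin. The cubic velocity bound uses the entropy generated by $w|w|$, as in \cite{LPT,CP10}. For the reduction of the Young measure we quote \cite{CP10}.

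\subsection{Organization of the Paper}
Section \ref{sec:red} reduces the problem to a half-plane of velocities and gives the basic bounds. The oscillation estimate is proved in Section \ref{sec:osc}, and the corrector is built in Section \ref{sec:cor}. Section \ref{sec:conv} proves parts (i) and (ii) of Theorem \ref{main}, and Section \ref{sec:en} proves part (iii).

\section{Radial Reduction and Uniform Estimates}\label{sec:red}

Set $\theta=\frac{\gamma-1}2$ and $N=n+d=1/\theta$. Since $n\ge2$, we have $N\ge2$ and $\gamma\le2$. Multiplying $f$ by a constant changes only $\kappa$, so we take $\kappa=\theta^2/\gamma$, which gives $c_1=\theta$. We assume $\tau\le1$ and omit the superscript $\tau$ until Section \ref{sec:conv}. No constant $C$ depends on $\tau$.

By symmetry, $\rho_f=\rho(t,r)$ and $\bu_f=u(t,r)x/r$ with $r=|x|$. We write $z=(t,r)$, let $\Div$ be the divergence in $z$, and describe the fluid state by
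\[
U=(u,R)\in\HH:=\R\times[0,\infty),\qquad R=\sqrt\theta\,\rho^\theta .
\]
Thus $\rho$ and $p$ are constant multiples of $R^N$ and $R^{N+2}$.

\subsection{The Equation on the Half-Plane}
We first lift $f$ to Bouchut's second model, as in \cite{Bou,BV} and \cite[Appendix B]{KS}. For $I\ge0$ let $\mathfrak m(\mathrm dI)=c_2d\,I^{d-1}\mathrm dI$ and $\ov f_0=\one_{c_2I^d<f_0}$. If $d=0$, let $\mathfrak m=c_2\delta_0$ and $\ov f_0=f_0/c_2$ instead. Put $\ov M=\one_{|v-\bu_f|^2+I^2<R^2}$. Define $\ov f$ by the right side of \eqref{mild}, with $\ov f_0,\ov M$ in place of $f_0,M[f]$. Then $0\le\ov f\le1$,
\[
\p_t\ov f+v\cdot\nabla_x\ov f=\tfrac1\tau(\ov M-\ov f),\qquad \int(\ov f,\ov M)\dd\mathfrak m=(f,M[f]),
\]
and $\int\frac12(|v|^2+I^2)\ov f_0\dd\mathfrak m=H(f_0,v)$.

Write $v=wx/r+v_\perp$ with $v_\perp\perp x$, and set
\[
J=(|v_\perp|^2+I^2)^{1/2},\qquad\xi=(w,J)\in\HH,\qquad\bw=(1,w).
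\]
The image of $\mathrm dv\dd\mathfrak m$ under $(v,I)\mapsto\xi$ is a constant times $J^{N-2}\mathrm dJ\dd w$. \emph{We denote this weighted measure by $\mathrm d\xi$}, and the corresponding measure of a set by $|\cdot|_\xi$. Let $g\dd\xi$ and $g_\perp\mathrm d\xi$ be the images of $\ov f\dd v\dd\mathfrak m$ and $J^{-2}|v_\perp|^2\ov f\dd v\dd\mathfrak m$. They depend only on $(z,\xi)$, and $0\le g_\perp\le g\le1$. The Maxwellian $\ov M$ becomes the indicator function of a half-disc:
\[
\chi_U=\one_{\Lambda_U>0},\qquad\Lambda_U(\xi)=\tfrac12\big(R^2-(w-u)^2-J^2\big).
\]
We have $\int\bw(g-\chi_U)\dd\xi=0$ and
\begin{equation}\label{moments}
\int(1,w,w^2)\chi_U\dd\xi=(\rho,\rho u,\rho u^2+p),\qquad
\int\bw\frac{|\xi|^2}2\chi_U\dd\xi=\big(\eta_*,(\eta_*+p)u\big).
\end{equation}

Along free trajectories, $\dot r=w$ and $\dot w=|v_\perp|^2/r$, while $|\xi|$ is constant. Hence, in distributions on $(0,\infty)^2$,
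\begin{equation}\label{red}
\begin{split}
\Div\Big(r^{n-1}\int\bw\varphi g\dd\xi\Big)&=\frac{r^{n-1}}\tau\int\varphi(\chi_U-g)\dd\xi\\
&\quad+r^{n-2}\int J(J\p_w\varphi-w\p_J\varphi)g_\perp\dd\xi
\end{split}
\end{equation}
for every compactly supported Lipschitz function $\varphi(\xi)$. If $\varphi$ also depends on $z$ in a Lipschitz way, the usual term from the product rule is added. Cutoffs in $|\xi|$ are annihilated by $J\p_w-w\p_J$. Since $g$ has finite energy (see \eqref{energy}), it follows that \eqref{red} also holds for globally Lipschitz functions of $w$ alone or of $|\xi|$ alone.

\subsection{Uniform Estimates}
Because $\chi_U-g$ has the sign of $\Lambda_U$, the dissipation is
\[
D:=\int\frac{|\xi|^2}2(g-\chi_U)\dd\xi=\int\Lambda_U(\chi_U-g)\dd\xi=\int|\Lambda_U||g-\chi_U|\dd\xi .
\]
For $B\subset\HH$ and $\lambda>0$ we have
\begin{equation}\label{cheb}
\begin{gathered}
\int_B|g-\chi_U|\dd\xi\le\big|B\cap\{|\Lambda_U|\le\lambda\}\big|_\xi+\frac1\lambda\int_B|\Lambda_U||g-\chi_U|\dd\xi,\\
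\big|\{|\Lambda_U|\le\lambda\}\big|_\xi\le C\lambda(R^2+\lambda)^{N/2-1}.
\end{gathered}
\end{equation}
Let $P=\int(w-u)^2g\dd\xi$ be the radial pressure. Use $(w-u)^2\le R^2+2|\Lambda_U|$, and take for $\lambda$ a small multiple of $R^2$. This gives $|P-p|\le\frac14p+CD$. So, for a small constant $c_*>0$,
\begin{equation}\label{good}
p\le2P+CD\ \text{ everywhere},\qquad p\le2P\ \text{ on }\ \cG:=\{z:D\le c_*p\}.
\end{equation}
All error terms below will be measured by
\[
\cE:=\frac1\tau\Big(D+\min\{1,\tau(1+|u|+R)\}\,p\Big).
\]

\begin{lemma}\label{unif}
For all $\delta,T>0$,
\begin{gather}
\sup_t\int(\rho+\eta_*+D)\dd x+\frac1\tau\int_0^\infty\!\!\int D\dd x\dd t\le C,\label{energy}\\
\int_0^\infty\!\!\int_{|x|<\delta}\eta_*\dd x\dd t\le C(\delta+\tau),\label{origin}\\
\int_\cG\rho^{\gamma+1}r^{2n-2}\dd z\le C,\label{higher}\\
\int_0^T\!\!\int_\delta^\infty\cE\,r^{n-1}\dd r\dd t\le C_{\delta,T}.\label{Ebound}
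\end{gather}
\end{lemma}

\begin{proof}
For fixed $\tau$, the integral $\int\eta_*\dd x$ is bounded in time by \eqref{minprin}. Integrate the formula defining $\ov f$ against $1$ and $\frac12|\xi|^2$. We find that mass is conserved and that
\begin{equation}\label{Eid}
\int(\eta_*+D)(t)\dd x+\frac1\tau\int_0^t\!\!\int D\dd x\dd s=\iint H(f_0,v)\dd x\dd v.
\end{equation}
This proves \eqref{energy}.

Let $(\hat\rho,\hat m,\hat\Pi)=r^{n-1}\int(1,w,w^2)g\dd\xi$. By \eqref{red},
\[
\p_t\hat\rho+\p_r\hat m=0,\qquad\p_t\hat m+\p_r\hat\Pi\ge0.
\]
For a bounded Lipschitz function $Y\ge0$ and $0\le\phi\in C_c^\infty((0,\infty)^2)$, testing with $\phi Y$ gives
\begin{equation}\label{mult}
\int\phi\,(\hat m\p_tY+\hat\Pi\p_rY)\dd z\le\|Y\|_\infty\int\big(|\hat m||\p_t\phi|+\hat\Pi(\p_r\phi)_-\big)\dd z.
\end{equation}
By \eqref{energy} we can let $\phi\uparrow1$ while the last integral stays below $C$. Indeed, take $\phi=\phi_0(t)\phi_1(r)$ with $\int|\phi_0'|=2$ and with $(\phi_1')_-$ uniformly small.

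The choice $Y=\min\{r/\delta,1\}$ yields $\int_{r<\delta}\hat\Pi\dd z\le C\delta$. Since $\hat\Pi=r^{n-1}(\rho u^2+P)$, estimate \eqref{origin} follows from \eqref{good} and \eqref{energy}.

Next let $Y=\int_0^r\hat\rho\dd r'$. It is bounded by the mass, and $\p_rY=\hat\rho$, $\p_tY=-\hat m$. Mollify $Y,\hat\rho,\hat m,\hat\Pi$ in $z$ and apply \eqref{mult} to the mollified functions. The bracket on the left becomes $\hat\rho_\ve\hat\Pi_\ve-\hat m_\ve^2$, which is nonnegative by the Cauchy--Schwarz inequality. Fatou's lemma gives $\int\rho P\,r^{2n-2}\dd z\le C$, and \eqref{higher} follows from \eqref{good}.

Finally, $\cE\le CD/\tau$ outside $\cG$. On $\cG$ we use $\gamma\le2$:
\[
(1+|u|+R)p\le C\rho(1+u^2+R^4)\le C(\rho+\rho u^2+\rho^{\gamma+1}).
\]
So \eqref{Ebound} follows from \eqref{energy} and \eqref{higher}.
\end{proof}

\section{Oscillation Estimate for the Maxwellian}\label{sec:osc}

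In this section and the next we fix $\delta\in(0,1)$. Constants may depend on $\delta$.

\subsection{Cells}
For $j=(j_1,j_2)\in\Z^2$ put
\[
R_j=2^{j_1},\quad u_j=j_2R_j,\quad p_j=R_j^{N+2},\quad\nu_j=\tau(1+|u_j|+R_j),
\]
and let $T_j(w,J)=R_j^{-1}(w-u_j,J)$. The map $T_j$ acts on velocities and on states, and $\chi_U(\xi)=\chi_{T_jU}(T_j\xi)$. Fix the sets
\[
\cK=[-1,1]\times[\tfrac12,2],\qquad\cK'=[-2,2]\times[\tfrac14,4],\qquad\cW=(-8,8)\times(\tfrac18,8).
\]
The cells $T_j^{-1}\cK$ cover $\{R>0\}$. Let $\one_j(z)$ be the indicator function of $\{T_jU(z)\in\cK'\}$. Then $\sum_j\one_j\le C$. Where $\one_j=1$, the number $p_j$ is comparable to $p$, and $\nu_j$ is comparable to $\tau(1+|u|+R)$. We call $j$ \emph{slow} if $\nu_j\le\delta$, and \emph{fast} otherwise. Thus
\begin{equation}\label{cellsum}
\sum_j\one_jD+\sum_{j\text{ slow}}\nu_jp_j\one_j+\sum_{j\text{ fast}}p_j\one_j\le C\tau\cE.
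\end{equation}

The \emph{variables of the cell $j$} are $T_j\xi$, $T_jU$ and $(s,y)$, where $z=\tau(s,u_js+R_jy)$. When we work in them we keep the names $\xi$ and $U$, and the dissipation becomes $D/p_j$. In these variables \eqref{red} reads, on $\{t,r>\delta\}$,
\begin{equation}\label{celleq}
(\p_s+w\p_y)g=\chi_U-g+\Sigma_j,\qquad
|\langle\Sigma_j,\varphi\rangle|\le C\nu_j\|\varphi\|_{W^{1,\infty}}\int_{\supp\varphi}g\dd\xi,
\end{equation}
for test functions $\varphi(\xi)$ supported in $\{|\xi|\le12\}$. Here $\Sigma_j$ collects the last term of \eqref{red} and the derivative of $r^{n-1}$.

Let $Q_j=\{\tau(s,u_js+R_jy):|s|,|y|\le1\}$, so that $|h|\le\nu_j$ for $h\in Q_j$. Define
\[
\sd_j(U,U')=\begin{cases}\min\{1,|T_jU-T_jU'|\}&\text{if }T_jU\in\cK'\text{ or }T_jU'\in\cK',\\0&\text{otherwise,}\end{cases}
\]
and, for slow $j$,
\[
\sigma_j(z)^2=\frac1{|Q_j|}\int_{Q_j}\sd_j\big(U(z),U(z+h)\big)^2\dd h.
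\]

\begin{proposition}\label{osc}
Let $\cO\subset(4\delta,\infty)^2$ be a bounded rectangle and $\cO'$ its $3\delta$-neighborhood. With $C$ depending only on $n,\gamma,\delta$,
\[
\sum_{j\ \mathrm{slow}}\int_\cO p_j\sigma_j^2\dd z\le C\tau\int_{\cO'}\cE\dd z.
\]
\end{proposition}

\subsection{Two Properties of Half-Discs}
Let $\|\cdot\|_*$ be the norm of the Hilbert space dual to $H_0^3(\cW)$, with the pairing given by $\mathrm d\xi$. Since $H^3_0(\cW)\subset W^{1,\infty}$, we have $\|X\|_*\le C\|X\|_{L^1(\cW)}$. Fix $0\le\alpha\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\alpha(\cdot-k)=1$. For $0<\ve<1$ let $\alpha_k(w)=\alpha(w/\ve-k)$ and
\[
\cN_\ve(U,U')=\sum_k\|\alpha_k(\chi_U-\chi_{U'})\|_{L^1(\cW)}^2.
\]

\begin{lemma}\label{discs}
The following hold with constants independent of $\ve$.
\begin{enumerate}
\item[(a)] If $U\in\cK'$ and $U'\in\HH$, then $\min\{1,|U-U'|\}\le C\|\chi_U-\chi_{U'}\|_*$.
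\item[(b)] For all $U,U'\in\HH$ we have $\cN_\ve(U,U')\le C\ve$. If both radii are at most $\bar R$, then also $\cN_\ve(U,U')\le C(\ve\bar R)^{1/2}|U-U'|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Then there are $U_l\to U\in\cK'$ and $U_l'\ne U_l$ with
\[
\|\chi_{U_l}-\chi_{U_l'}\|_*=o\big(\min\{1,|U_l-U_l'|\}\big).
\]
In particular $\chi_{U_l'}\to\chi_U$ in $\mathcal D'(\cW)$. If $|U_l'|\to\infty$ along a subsequence, the boundary circles leave $\cW$ or become vertical there, so the limit is independent of $J$. This is false for $\chi_U$. Hence $U_l'$ is bounded. The circle of any limit point shares an arc with that of $U$, so $U_l'\to U$.

Along a subsequence, $(\chi_{U_l}-\chi_{U_l'})/|U_l-U_l'|$ now converges in distributions to arclength on the circle of $U$, multiplied by a nonzero affine function of $w$. This limit does not vanish on $\cW$, a contradiction.

(b) There are $O(1/\ve)$ nonzero terms, each of size $O(\ve^2)$. This gives the first bound. For the second, move the state along the segment from $U$ to $U'$ in unit time. The circle has normal speed at most $2|U-U'|$, and its length inside $\cW$ is at most $C$. In $\cW$ its arclength element is at most $8\bar R\dd w$. So its length inside $\cW\cap\supp\alpha_k$ is at most $C\min\{1,\ve\bar R\}\le C(\ve\bar R)^{1/2}$. The norms in $\cN_\ve$ therefore have sum at most $C|U-U'|$ and maximum at most $C(\ve\bar R)^{1/2}|U-U'|$.
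\end{proof}

\subsection{Proof of Proposition \ref{osc}}
A superscript $h$ denotes translation by $h$. Let
\[
\omega=\Big(1-\frac{\dist(\cdot,\cO)}{2\delta}\Big)_+,\qquad\omega_h=\min\{\omega,\omega^h\},
\]
and for every $j$ let
\[
S_j=p_j\sup_{h\in Q_j}\int\omega_h^2\,\sd_j(U,U^h)^2\dd z.
\]
For slow $j$ and $h\in Q_j$ we have $\omega_h\ge\frac12$ on $\cO$. So it suffices to bound $\sum_jS_j$. Since $\sd_j(U,U^h)^2\le\one_j+\one_j^h$, we have $S_j\le2\int_{\cO'}p_j\one_j\dd z$. Hence, by \eqref{cellsum},
\begin{equation}\label{fast}
\sum_jS_j<\infty,\qquad\sum_{j\text{ fast}}S_j\le C\tau\int_{\cO'}\cE\dd z.
\end{equation}

\smallskip\noindent\emph{Step 1: one slow cell.}
We work in the variables of the cell $j$. Let $e_j=\int_\cW|g-\chi_U|\dd\xi$. Let $\iota_j=1$ if the half-disc of $U$ meets $\cW$, and $\iota_j=0$ otherwise. Put $X=\omega\chi_U$ and $E=\omega(g-\chi_U)$. Since $|\nabla_{s,y}\omega|\le C\nu_j$, equation \eqref{celleq} gives
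\[
(\p_s+w\p_y)(X+E)=F\ \text{ on }\R^2,\qquad\|E\|_*+\|F\|_*\le C(e_j+\nu_j\iota_j)\one_{\cO'}.
\]
Take the Fourier transform in $(s,y)$, with dual variable $\bb=(b_0,b_1)\ne0$. Call $k$ \emph{resonant} if $|\bb\cdot\bw|<\ve|\bb|/20$ for some $w\in[-8,8]\cap\supp\alpha_k$. If such a $w$ exists, then $|b_1|\ge|\bb|/10$. All such $w$ then lie in an interval of length $\ve$, so at most four indices are resonant. For any other $k$, multiplication by $\alpha_k|\bb|/(\bb\cdot\bw)$ has norm at most $C_\ve$ on $H^3_0(\cW)$. Therefore
\[
\|\alpha_k\widehat X\|_*\le C_\ve\big(\|\widehat E\|_*+|\bb|^{-1}\|\widehat F\|_*\big).
\]
For $h\in[-1,1]^2$ we have $|e^{ih\cdot\bb}-1|\le2\min\{1,|\bb|\}$. Writing $X=\sum_k\alpha_kX$ and using Plancherel's theorem, we obtain
\[
\int\|X^h-X\|_*^2\le8\sum_k\int\|\alpha_k(X^h-X)\|_*^2+C_\ve\int\big(\|E\|_*^2+\|F\|_*^2\big).
\]
The difference between $X^h-X$ and $\omega_h(\chi_{U^h}-\chi_U)$ has $L^1(\cW)$ norm at most $C\nu_j(\iota_j+\iota_j^h)$. It vanishes unless both points lie in $\cO'$. Apply Lemma \ref{discs}(a) and return to the variable $z$; the Jacobian is the same in all terms. As $\nu_j\le1$, we find
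\begin{equation}\label{step1}
S_j\le Cp_j\sup_{h\in Q_j}\int\omega_h^2\,\cN_\ve(T_jU,T_jU^h)\dd z+C_\ve\int_{\cO'}p_j(e_j^2+\nu_j\iota_j)\dd z,
\end{equation}
where the first constant does not depend on $\ve$.

\smallskip\noindent\emph{Step 2: summing the errors.}
In the variables of the cell, $|\p_J\Lambda_U|\ge\frac18$ on $\cW$. So $|\cW\cap\{|\Lambda_U|\le\lambda\}|_\xi\le C\lambda$ for every state $U$. Optimize $\lambda$ in \eqref{cheb} and undo the scaling to get
\[
p_je_j^2\le C\int_{T_j^{-1}\cW}|\Lambda_U||g-\chi_U|\dd\xi.
\]
The sets $T_j^{-1}\cW$ have bounded overlap, so $\sum_jp_je_j^2\le CD$.

If $\iota_j=1$, then
\begin{equation}\label{meet}
R_j\le8R,\qquad|u_j-u|\le R+8R_j.
\end{equation}
For each value of $R_j$ this leaves at most $CR/R_j$ indices, so $\sum_jp_j\iota_j\le Cp$. It also gives $\nu_j\le C\tau(1+|u|+R)$. Altogether,
\begin{equation}\label{step2}
\sum_{j\text{ slow}}p_j(e_j^2+\nu_j\iota_j)\le C\tau\cE.
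\end{equation}

\smallskip\noindent\emph{Step 3: absorbing the resonant part.}
Write $j\prec i$ if $R_j\le16R_i$ and $|u_i-u_j|\le131R_i$. In that case $Q_j\subset150\,Q_i$.

Suppose that $\cN_\ve(T_jU,T_jU')\ne0$. Then one of the two half-discs, say that of $U$, meets $T_j^{-1}\cW$. Choose $i$ with $T_iU\in\cK$. By \eqref{meet}, $j\prec i$. We claim that
\begin{equation}\label{claim}
p_j\,\cN_\ve(T_jU,T_jU')\le C\sqrt\ve\,(R_j/R_i)^{N-1/2}\,p_i\,\sd_i(U,U')^2.
\end{equation}
If $\sd_i(U,U')=1$, this follows from the first bound in Lemma \ref{discs}(b). Otherwise $|T_jU-T_jU'|=(R_i/R_j)\sd_i(U,U')$, and it follows from the second bound with $\bar R=3R_i/R_j$.

Now let $h\in150\,Q_i$ and $z_l=z+lh/150$ for $0\le l\le150$. If $T_iU(z)$ or $T_iU(z+h)$ lies in $\cK$, then
\[
\sd_i\big(U(z),U(z+h)\big)\le4\sum_{l<150}\sd_i\big(U(z_l),U(z_{l+1})\big).
\]
This is trivial if the sum is at least $\frac14$. If it is smaller, all the points $T_iU(z_l)$ stay in $\cK'$ and the triangle inequality applies. Moreover $\omega(z_l)\ge\omega_h(z)$, because the superlevel sets of $\omega$ are convex. Hence, by \eqref{claim}, the first term on the right of \eqref{step1} is at most
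\[
C\sqrt\ve\sum_{i:\,j\prec i}(R_j/R_i)^{N-1/2}S_i.
\]
For fixed $i$ and a given value of $R_j$, there are at most $CR_i/R_j$ indices $j\prec i$. Since $N\ge2$, it follows that $\sum_{j:\,j\prec i}(R_j/R_i)^{N-1/2}\le C$. Summing \eqref{step1} and using \eqref{fast} and \eqref{step2}, we get
\[
\sum_jS_j\le C\sqrt\ve\sum_iS_i+C_\ve\,\tau\int_{\cO'}\cE\dd z.
\]
The sum is finite, so a small choice of $\ve$ finishes the proof.\qed

\medskip
On $(4\delta,\infty)^2$ we define
\[
Z:=\cE+\frac1\tau\sum_{j\text{ slow}}p_j\sigma_j^2.
\]
Apply Proposition \ref{osc} to the rectangles $(4\delta,T)\times(4\delta+k,4\delta+k+1)$, $k\ge0$. On each of their neighborhoods $\cO'$, the weight $r^{n-1}$ varies by a bounded factor. Summing and using \eqref{Ebound}, we obtain
\begin{equation}\label{Zbound}
\int_{4\delta}^T\!\int_{4\delta}^\infty Z\,r^{n-1}\dd r\dd t\le C_{\delta,T}.
\end{equation}

\section{A Corrector for the Weak Entropies}\label{sec:cor}

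\subsection{Statement}
Let $\beta(s)$ be the probability density proportional to $(1-s^2)_+^{(N-1)/2}$. The weak entropy pair of the one-dimensional Euler system generated by $\psi$ is (see \cite{LPT}, \cite[Section 2]{CP10})
\begin{equation}\label{pair}
\bq^\psi=(\eta^\psi,q^\psi)=\rho\int_{-1}^1(1,u+\theta\rho^\theta s)\,\psi(u+\rho^\theta s)\beta(s)\dd s.
\end{equation}
With $m=\rho u$ and $\eta=\eta^\psi(\rho,m)$, being an entropy pair means that
\begin{equation}\label{pairrel}
\mathrm d\bq^\psi=\p_\rho\eta\;\mathrm d(\rho,m)+\p_m\eta\;\mathrm d(m,\rho u^2+p).
\end{equation}

Let $\Psi\in C^1(\R^2)$ be even in $J$ with Lipschitz gradient, and let $\psi=\Psi(\cdot,0)$. We compare $\bq^\psi$ with the moments of $\Psi$:
\[
\bk(U)=(k^0,k^1):=\bq^\psi(U)-\int\bw\,\Psi\chi_U\dd\xi.
\]
By \eqref{moments}, $\bk=0$ when $\Psi$ is $1$, $w$ or $|\xi|^2$. We therefore measure $\Psi$ in each cell modulo these functions. Given a bounded family of numbers $\lambda_j$, put $K_0=12+2\sqrt N$ and
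\begin{gather*}
\Psi_j(\xi)=\Psi(\xi)-\psi(u_j)-\psi'(u_j)(w-u_j)-\tfrac12\lambda_j|\xi-(u_j,0)|^2,\\
a_j=\frac1{R_j}\Big(\sup_{|T_j\xi|\le K_0}|\nabla\Psi_j|+\int_{|w-u_j|\le K_0R_j}|\p_w^2\Psi_j(w,0)|\dd w\Big),\\
a=\sup_ja_j,\qquad a'=\sup_j\,(1+|u_j|+R_j)a_j.
\end{gather*}

Let $\zeta_j(U)=\alpha((u-u_j)/R_j)\,\alpha(\log_2(R/R_j))$. These functions form a partition of unity on $\{R>0\}$, and $\zeta_j$ is supported in the interior of $T_j^{-1}\cK$. Let $\vartheta_j=\vartheta\circ T_j$, where $0\le\vartheta\le1$ is smooth, equal to $1$ for $|\xi|\le6$ and to $0$ for $|\xi|\ge7$. If $T_jU\in\cK$ and $\varsigma:=|T_j\xi|\ge6$, then
\begin{equation}\label{tail}
\chi_U(\xi)=0,\qquad|\Lambda_U(\xi)|\ge\tfrac12R_j^2(\varsigma^2-3\varsigma)\ge\tfrac14R_j^2\varsigma^2.
\end{equation}
Finally, set
\[
\cT=\sum_j\zeta_j(U)\Big(\lambda_jD+\int(1-\vartheta_j)\Psi_j\,g\dd\xi\Big).
\]

\begin{proposition}\label{corr}
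On $(4\delta,\infty)^2$ there are a vector field $\bK$ and a function $\mu$ such that, in distributions,
\begin{equation}\label{decomp}
\frac1\tau\int\Psi(\chi_U-g)\dd\xi=-\frac\cT\tau-\Div\bK+\mu,\qquad|\bK|+|\mu|\le CaZ.
\end{equation}
If $a'<\infty$, then also
\begin{equation}\label{close}
|\bK-\bk(U)|\le Ca'\big(\sqrt{\tau pZ}+\tau Z\big).
\end{equation}
The constant depends only on $n,\gamma,\delta$.
\end{proposition}

\subsection{Proof of Proposition \ref{corr}}
\emph{Step 1: the potential.}
On $\{R>0\}$ use the entropy variables $A=(A_0,A_1)=(\frac12(R^2-u^2),u)$. Then $\Lambda_U=A\cdot\bw-\frac12|\xi|^2$. For continuous $\varphi(\xi)$, differentiation of the domain gives
\begin{gather*}
\nabla_A\int\varphi\chi_U\dd\xi=\langle\varphi\,\bw\rangle_U,\\
\langle\varphi\rangle_U:=cR^{N-2}\int_0^\pi\varphi(u+R\cos s,R\sin s)\sin^{N-2}s\dd s,
\end{gather*}
where $c$ is the constant in $\mathrm d\xi$. Let $\ell_U(w)=\p_\rho\eta^\psi+w\,\p_m\eta^\psi$. By \eqref{pairrel} and \eqref{moments},
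\begin{equation}\label{gradk}
\nabla_A\bk=\big\langle(\ell_U-\Psi)\,\bw\otimes\bw\big\rangle_U.
\end{equation}
This matrix is symmetric, so $\bk$ is a gradient. More precisely,
\[
\bk=\nabla_A\cP,\qquad\cP(u,R):=\int_0^Rk^0(u,R')R'\dd R'.
\]
Indeed, $\p_{A_0}=R^{-1}\p_R$ gives $\p_{A_0}\cP=k^0$. By the symmetry, $\p_{A_1}\cP-k^1=\p_u\cP+uk^0-k^1$ is independent of $R$, and it tends to zero as $R\to0$.

\smallskip\noindent\emph{Step 2: localization.}
Replacing $\Psi$ by $\Psi_j$ changes neither $\bk$ nor $\cP$. Let $\ell^j_U$ be the affine function associated with $\Psi_j$. The difference $\ell_U-\Psi$ is zero for $\Psi=1$ and $\Psi=w$, and it is $\Lambda_U$ for $\Psi=\frac12|\xi|^2$. Hence
\[
\ell_U-\Psi=\lambda_j\Lambda_U+\ell_U^j-\Psi_j.
\]
The Gram matrix of $1,w,w^2$ for $\langle\cdot\rangle_U$ is invertible. So there is a unique polynomial $\pi_j(U,w)$ of degree at most two in $w$ with
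\[
\langle\pi_j\,\bw\otimes\bw\rangle_U=\nabla_A^2(\zeta_j\cP)-\zeta_j\nabla_A^2\cP.
\]
By uniqueness, $\sum_j\pi_j=0$. Define
\[
\bk_j=\nabla_A(\zeta_j\cP),\qquad\phi_j(U,\xi)=\zeta_j(U)(\ell^j_U-\Psi_j)+\pi_j.
\]
Since $\Lambda_U$ vanishes on the circle, \eqref{gradk} gives
\begin{equation}\label{compat}
\nabla_A\bk_j=\langle\phi_j(U,\cdot)\,\bw\otimes\bw\rangle_U.
\end{equation}
Moreover $\sum_j\bk_j=\bk$ and $\sum_j\phi_j=\ell_U-\Psi-\sum_j\zeta_j\lambda_j\Lambda_U$.

This construction commutes with passage to the variables of a cell, because $T_j$ acts affinely on $A$ and linearly on $\bw$. In that passage $\Psi_j$ and $\phi_j$ are divided by $R_j^2$. A pair $(X^0,X^1)$ in the variables of the cell corresponds to
\begin{equation}\label{back}
p_j\,(X^0,\;u_jX^0+R_jX^1)
\end{equation}
in the original variables. The divergence of \eqref{back} is $\tau^{-1}p_j(\p_sX^0+\p_yX^1)$.

In the variables of the cell, $\Psi_j$ is $O(a_j)$ in $W^{1,\infty}(|\xi|\le K_0)$, and its trace on $J=0$ is $O(a_j)$ in $W^{2,1}(-K_0,K_0)$. Recall that $\beta$ is bounded and that $\rho^\theta=\sqrt NR$. Thus \eqref{pair} and the formula for $\langle\cdot\rangle_U$ show that $\bk$ is $O(a_j)$ in $C^{1,1}(\cK)$. Its defining integral then shows that $\cP$ is $O(a_j)$ in $C^{2,1}(\cK)$. Consequently, in these variables:
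\begin{itemize}
\item $\bk_j$ and $\phi_j$ vanish for $U\notin\cK$;
\item $\bk_j$ is $O(a_j)$ in $C^{1,1}$, and $\vartheta\phi_j$ is $O(a_j)$ in $W^{1,\infty}$ as a function of $(U,\xi)$;
\item $\phi_j+\zeta_j\Psi_j$ is a quadratic polynomial in $w$ with coefficients $O(a_j)$.
\end{itemize}
Integrate the formula for $\sum_j\phi_j$ against $\chi_U-g$. The affine function $\ell_U$ drops out. By the last property above and \eqref{tail}, we obtain
\begin{equation}\label{split}
\int\Psi(\chi_U-g)\dd\xi=-\cT-\sum_j\int\vartheta_j\phi_j(U,\xi)(\chi_U-g)\dd\xi+O(aD).
\end{equation}
At vacuum points every term is zero.

\smallskip\noindent\emph{Step 3: one slow cell.}
We work in the variables of a slow cell $j$, and by linearity we take $a_j=1$. In this step $z=(s,y)$, and $\nabla$, $\Div$ refer to $(s,y)$. Write $\phi(z,\xi)=\vartheta(\xi)\phi_j(U(z),\xi)$ and $\chi=\chi_{U(z)}$. A tilde denotes convolution in $z$ with a fixed smooth probability density $\varrho$ supported in $[-1,1]^2$. Define
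\[
\bK_j=\widetilde{\bk_j(U)}+\int\bw\,\tilde\phi\,(g-\tilde\chi)\dd\xi.
\]
By \eqref{celleq} and the product rule, $\Div\bK_j=\int\phi(\chi-g)\dd\xi+\mu_j$, where
\begin{equation}\label{muj}
\begin{split}
\mu_j&=\int(\tilde\phi-\phi)(\chi-g-\bw\cdot\nabla\tilde\chi)\dd\xi+\int(\bw\cdot\nabla\tilde\phi)(g-\tilde\chi)\dd\xi\\
&\quad+\langle\Sigma_j,\tilde\phi\rangle+\Big[\Div\widetilde{\bk_j(U)}-\int\phi\,\bw\cdot\nabla\tilde\chi\dd\xi\Big].
\end{split}
\end{equation}
We estimate $\mu_j$ and $\bK_j$ at a point $z$.

Suppose first that $U(z)\notin\cK'$. Then $\phi$ and $\bk_j(U)$ vanish at $z$. Their convolutions involve only the points $z+h$ with $U(z+h)\in\cK$. For those, $\sd_j\ge\frac14$, so they form a set of measure $O(\sigma_j^2)$. Hence $|\mu_j|+|\bK_j|\le C\sigma_j^2$.

Suppose now that $U(z)\in\cK'$. Then $|\bK_j|\le C$ and $|\langle\Sigma_j,\tilde\phi\rangle|\le C\nu_j$. Take all norms in $\xi$ over $\{|\xi|\le7\}$. Lipschitz dependence on the state and $\int\nabla\varrho=0$ give
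\[
\|\tilde\phi-\phi\|_\infty+\|\nabla\tilde\phi\|_\infty+\|\tilde\chi-\chi\|_1+\|\nabla\tilde\chi\|_1+\big|\widetilde{\bk_j(U)}-\bk_j(U)\big|\le C\sigma_j.
\]
Optimizing $\lambda$ in \eqref{cheb} gives $\|g-\chi\|_1^2\le CD/p_j$. So the first line of \eqref{muj} is $O(\sigma_j^2+D/p_j)$.

For the bracket, consider the function
\[
G(U')=\bk_j(U')-\int\bw\,\phi(z,\xi)\chi_{U'}\dd\xi.
\]
It is bounded on $\HH$ and uniformly $C^{1,1}$ on $\{|U'-U(z)|\le\frac18\}$. By \eqref{compat}, its gradient vanishes at $U'=U(z)$. Hence $|G(U')-G(U(z))|\le C\min\{1,|U'-U(z)|\}^2$. The bracket equals
\[
\int\nabla\varrho(h)\cdot\big(G(U(z-h))-G(U(z))\big)\dd h,
\]
and it is therefore $O(\sigma_j^2)$.

We return to the original variables by \eqref{back} and restore $a_j$. We have shown that
\[
\frac1\tau\int\vartheta_j\phi_j(\chi_U-g)\dd\xi=\Div\bK_j-\mu_j,
\]
with
\begin{align*}
|\mu_j|&\le C\frac{a_j}\tau\big(\one_j(D+\nu_jp_j)+p_j\sigma_j^2\big),\qquad
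|\bK_j|\le C\frac{a_j\nu_j}\tau\,p_j(\one_j+\sigma_j^2),\\
|\bK_j-\bk_j(U)|&\le C\frac{a_j\nu_j}\tau\Big(\one_j\sqrt{p_j(D+p_j\sigma_j^2)}+p_j\sigma_j^2\Big).
\end{align*}

\smallskip\noindent\emph{Step 4: summation.}
For fast $j$ we use only the bounds
\[
\Big|\int\vartheta_j\phi_j(\chi_U-g)\dd\xi\Big|\le Ca_jp_j\one_j,\qquad|\bk_j(U)|\le C\frac{a_j\nu_j}\tau p_j\one_j.
\]
Let $\bK=\sum_{j\text{ slow}}\bK_j$. Let $\mu$ collect the $\mu_j$, together with the fast terms and the last term of \eqref{split} divided by $\tau$. By \eqref{cellsum} and \eqref{Zbound}, the series converge absolutely in $L^1_\loc$, and \eqref{decomp} holds. Since $a_j\nu_j/\tau\le a'$ and $\sum_j\one_j\le C$, the same bounds give \eqref{close}.\qed

\begin{remark}\label{special}
Let $\Psi=\psi(w)$ with $\psi''$ bounded, and take $\lambda_j=0$. Then $a\le C_\psi$, and $|\cT|\le C_\psi D$ by \eqref{tail}. So $\cT/\tau$ can be included in $\mu$. If $\psi\in C_c^2(\R)$, then also $a_j\le C_\psi/R_j$, and $a_j=0$ unless $|u_j|\le C_\psi+K_0R_j$. In that case $a'\le C_\psi$.
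\end{remark}

\section{Proof of Theorem \ref{main}: Convergence Analysis}\label{sec:conv}

We use the compactness theorem of Chen and Perepelitsa \cite[Sections 5--7]{CP10}, in the formulation of \cite[Theorem 1.2]{HPWWZ}. It is written there on a half-plane. Its proof reduces the Young measure at almost every point separately, so it is local, and it is applied in this way to radial flows in \cite{CP15,CW}.

\begin{theorem}[Chen--Perepelitsa]\label{CP}
Let $\gamma>1$, let $\Omega\subset\R^2$ be open, and let $(\rho^k,u^k)$ be measurable on $\Omega$ with $\rho^k\ge0$. Assume that $(\rho^k)^{\gamma+1}+(\rho^k)^{\gamma+\theta}+\rho^k|u^k|^3$ is bounded in $L^1_\loc(\Omega)$. Assume also that $\Div\bq^\psi(\rho^k,u^k)$ is precompact in $H^{-1}_\loc(\Omega)$ for every $\psi\in C_c^2(\R)$. Then a subsequence of $(\rho^k,\rho^ku^k)$ converges almost everywhere.
\end{theorem}

Let $\Omega=(0,\infty)^2$. Since \eqref{higher} holds only on $\cG^\tau$, we apply the theorem to $\check U^\tau$, defined as $U^\tau$ on $\cG^\tau$ and as vacuum elsewhere. Its density $\check\rho^\tau$ is bounded in $L^{\gamma+1}_\loc(\Omega)$, hence in $L^{\gamma+\theta}_\loc(\Omega)$. By \eqref{energy},
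\begin{equation}\label{bad}
\int_{\Omega\setminus\cG^\tau}(\rho^\tau)^\gamma r^{n-1}\dd z\le C\tau.
\end{equation}
Also, \eqref{cheb} with $\lambda=\sqrt\tau$ gives
\begin{equation}\label{relax}
\int|g^\tau-\chi_{U^\tau}|\dd\xi\le C\sqrt\tau\,(1+\rho^\tau)+\frac{D^\tau}{\sqrt\tau}\longrightarrow0\quad\text{in }L^1_\loc([0,\infty)\times\R^n).
\end{equation}

\begin{lemma}\label{cubic}
The sequence $\rho^\tau|u^\tau|^3$ is bounded in $L^1_\loc(\Omega)$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_0(t)\phi_1(r)\ge0$ be smooth, with $\phi_0\in C_c^\infty(4\delta,T)$. Take $\phi_1$ nondecreasing, equal to $0$ for $r\le5\delta$ and to $1$ for large $r$. Use \eqref{red} with $\varphi=w\min\{|w|,k\}$, for which the last term is nonnegative. All terms are integrable up to $r=\infty$, so $\phi$ is an admissible test function. Let $k\to\infty$ and put $\psi=w|w|$. Monotone and dominated convergence give
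\[
\int r^{n-1}\p_r\phi\int|w|^3g\dd\xi\dd z\le-\int r^{n-1}\int\Big(\p_t\phi\,\psi g+\frac\phi\tau\psi(\chi_U-g)\Big)\dd\xi\dd z.
\]
The first term on the right is bounded by \eqref{energy}. In the second, insert \eqref{decomp} and integrate by parts. We have $|\nabla(r^{n-1}\phi)|\le Cr^{n-1}$, so Remark \ref{special} and \eqref{Zbound} bound this term too. Finally, $\rho|u|^3\le\int|w|^3g\dd\xi$ by Jensen's inequality, and $\p_r\phi$ can be made positive on any compact subset of $\Omega$.
\end{proof}

\begin{lemma}\label{Hminus}
For $\psi\in C_c^2(\R)$, the sequence $\Div\bq^\psi(\check U^\tau)$ is precompact in $H^{-1}_\loc(\Omega)$.
\end{lemma}

\begin{proof}
We work on $(4\delta,\infty)^2$ for arbitrary $\delta$. Take $\varphi=\psi(w)$ in \eqref{red}. The geometric terms are locally bounded by $C\int(1+|\xi|^2)g\dd\xi$. By Proposition \ref{corr}, Remark \ref{special} and \eqref{Zbound}, the divergence of $\int\bw\psi g\dd\xi+\bK$ is bounded in $L^1_\loc$. This vector field equals $\bq^\psi(\check U^\tau)+\mathbf r^\tau$, where
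\[
\mathbf r^\tau=\int\bw\psi(g-\chi_U)\dd\xi+\big(\bK-\bk(U)\big)+\big(\bq^\psi(U)-\bq^\psi(\check U)\big).
\]
For $\gamma\le3$ one has $|\bq^\psi|\le C_\psi\rho$ by \cite[Lemma 2.1]{CP10}. Hence $\mathbf r^\tau\to0$ in $L^1_\loc$ by \eqref{relax}, \eqref{close} and \eqref{bad}. Also $\bq^\psi(\check U^\tau)$ is bounded in $L^{\gamma+1}_\loc$.

We conclude by a variant of Murat's argument \cite{Mur}. Fix a cutoff $\phi\in C_c^\infty((4\delta,\infty)^2)$ and put $\bq^\tau=\phi\,\bq^\psi(\check U^\tau)$. The functions $\mu^\tau=\Div(\bq^\tau+\phi\mathbf r^\tau)$ are bounded in $L^1(\R^2)$ and have a common compact support. Consider
\[
\bb^\tau:=\nabla\Delta^{-1}\Div\bq^\tau=\nabla\Delta^{-1}\mu^\tau-\nabla\Delta^{-1}\Div(\phi\mathbf r^\tau).
\]
The first term on the right is precompact in $L^1_\loc$. The second is a locally integrable function, and it tends to zero in measure by the weak $(1,1)$ Calder\'on--Zygmund estimate. On the other hand, $\bb^\tau$ is bounded in $L^{\gamma+1}$ and $\gamma+1>2$. So $\bb^\tau$ is precompact in $L^2_\loc$. Since $\Div\bq^\tau=\Div\bb^\tau$, the lemma follows.
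\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i),(ii)]
Theorem \ref{CP} applies to $\check U^\tau$. By \eqref{bad} and the Cauchy--Schwarz inequality, the densities and momenta of $U^\tau$ and $\check U^\tau$ differ by $o(1)$ in $L^1_\loc(\Omega)$. Along a subsequence we thus have $(\rho^\tau,\rho^\tau u^\tau)\to(\rho,m)$ almost everywhere. By \eqref{higher} and \eqref{bad}, $\rho^\tau\to\rho$ in $L^\gamma_\loc(\Omega)$.

By Fatou's lemma, $m=0$ almost everywhere on $\{\rho=0\}$. Put $u=m/\rho$ where $\rho>0$, $u=0$ elsewhere, and $\bu=ux/r$. For measurable sets $B$ inside a fixed compact subset of $\Omega$, Lemma \ref{cubic} gives
\[
\int_B\rho^\tau|u^\tau|^2\dd z\le C\Big(\int_B\rho^\tau\dd z\Big)^{1/3}.
\]
So the kinetic energy is locally equi-integrable, and it tends to zero in $L^1_\loc$ on $\{\rho=0\}$. By Vitali's theorem, $\eta_*(U^\tau)\to\eta_*(U)$ in $L^1_\loc(\Omega)$.

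By \eqref{energy} and \eqref{origin}, the regions $t<\delta$ and $|x|<\delta$ contribute $O(\delta+\tau)$ to the space-time integral of the energy. Hence
\[
\rho^\tau\to\rho\ \text{ in }L^\gamma_\loc([0,\infty)\times\R^n),\qquad
\eta_*(U^\tau)\to\eta_*(U)\ \text{ in }L^1_\loc([0,\infty)\times\R^n).
\]

Let $\ov M$ be the lifted Maxwellian of $(\rho,\bu)$. Where $\rho>0$ we have $\ov M{}^\tau\to\ov M$ almost everywhere, and the masses converge. So $\ov M{}^\tau\to\ov M$ in $L^1_\loc(\mathrm dt\dd x;L^1(\mathrm dv\dd\mathfrak m))$. The image of $|\ov f{}^\tau-\ov M{}^\tau|$ on the half-plane is $|g^\tau-\chi_{U^\tau}|$, so by \eqref{relax} also $\ov f{}^\tau\to\ov M$ in this space. In addition,
\[
\iint\tfrac12|\xi|^2\,\ov f{}^\tau\dd v\dd\mathfrak m=\eta_*(U^\tau)+D^\tau\longrightarrow\eta_*(U)\quad\text{in }L^1_\loc([0,\infty)\times\R^n).
\]
Scheff\'e's lemma now gives
\begin{equation}\label{strong}
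\iint(1+|\xi|^2)\,|\ov f{}^\tau-\ov M|\dd v\dd\mathfrak m\longrightarrow0\quad\text{in }L^1_\loc([0,\infty)\times\R^n).
\end{equation}
Integration in $I$ proves (i).

Mild solutions are distributional solutions \cite[Appendix C]{KS}, and their second moments are finite. Hence, on $[0,\infty)\times\R^n$,
\[
\p_t\int(1,v)f^\tau\dd v+\nabla_x\cdot\int v\otimes(1,v)f^\tau\dd v=0,
\]
with initial data $\int(1,v)f_0^\tau\dd v$. By (i) and \eqref{data} every term converges, and \eqref{minprin} identifies the limit as \eqref{Euler}. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}: Energy Inequality}\label{sec:en}

Inequality \eqref{globalE} follows from \eqref{Eid} and Fatou's lemma. The local integrability of $\rho|\bu|^3+\rho^{\gamma+1}$ follows in the same way from Lemma \ref{cubic} and \eqref{higher}.

It remains to prove \eqref{localE}. The kinetic energy flux is cubic in the velocity, and we do not know that it is equi-integrable. We replace the energy by a convex function of linear growth whose Hessian varies very slowly. Proposition \ref{corr} will show that this function is almost dissipated.

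For $0<\ve<1$ let $\lambda(s)=\min\{1,(2-\ve\log s)_+\}$. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(w)=\lambda(|w|)$, and let $\Psi(\xi)=\psi(|\xi|)$. This function is convex and Lipschitz. It satisfies $0\le\Psi\le\frac12|\xi|^2$, with equality on the right for $|\xi|\le e^{1/\ve}$. Choose $\lambda_j=\lambda(V_j)$, where $V_j=|u_j|+R_j$.

\begin{lemma}\label{almost}
With constants independent of $\ve$, we have $a\le C\ve$ and $\cT\ge-C\sqrt\ve\,D$.
\end{lemma}

\begin{proof}
The eigenvalues of $\nabla^2\Psi(\xi)$ are $\lambda(|\xi|)$ and the mean of $\lambda$ over $(0,|\xi|)$. Since $|\lambda(s)-\lambda(s')|\le\ve|\log(s/s')|$, it follows that
\[
|\nabla^2\Psi_j(\xi)|\le\ve\big(1+\big|\log(|\xi|/V_j)\big|\big).
\]
Consider a segment of length $\varsigma R_j$ starting at $(u_j,0)$, with $\varsigma\ge6$. On it $|\xi|\le\varsigma V_j$. If $\varsigma R_j\le|u_j|/2$, then also $|\xi|\ge V_j/3$ on it. Otherwise its length is at least $V_j/3$, while the integral of $\log_+(V_j/|\xi|)$ over any line is at most $2V_j$. In both cases the mean of $|\nabla^2\Psi_j|$ over the segment is at most $C\ve\log\varsigma$. As $\Psi_j$ and its gradient vanish at $(u_j,0)$, the choice $\varsigma=K_0$ gives $a\le C\ve$.

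Now let $T_jU\in\cK$ and $\varsigma=|T_j\xi|\ge6$. The preceding bound and \eqref{tail} give
\[
|\Psi_j(\xi)|\le C\ve R_j^2\varsigma^2\log\varsigma\le C\ve\varsigma\,|\Lambda_U|.
\]
The convexity of $\Psi$ and \eqref{tail} give
\[
-\Psi_j(\xi)\le\tfrac12\lambda_jR_j^2\varsigma^2\le(\lambda_j+6/\varsigma)|\Lambda_U|.
\]
Use the first bound for $\varsigma\le\ve^{-1/2}$ and the second otherwise. Then $-\Psi_j\le(\lambda_j+C\sqrt\ve)|\Lambda_U|$ on the support of $1-\vartheta_j$. Since $\int(1-\vartheta_j)|\Lambda_U|g\dd\xi\le D$, the bound on $\cT$ follows.
\end{proof}

Let $0\le\phi\in C_c^\infty(\Omega)$, and choose $\delta$ so that $\phi$ is supported in $(4\delta,\infty)^2$. For $\varphi=\Psi$ the last term of \eqref{red} vanishes. By \eqref{decomp}, Lemma \ref{almost} and \eqref{Zbound},
\[
-\int r^{n-1}\nabla_z\phi\cdot\int\bw\,\Psi g^\tau\dd\xi\dd z=\int\frac{r^{n-1}\phi}\tau\int\Psi(\chi_{U^\tau}-g^\tau)\dd\xi\dd z\le C_\phi\sqrt\ve.
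\]
For fixed $\ve$ we have $|\bw\Psi|\le C_\ve(1+|\xi|^2)$. So \eqref{strong} allows us to let $\tau\to0$ and replace $g^\tau$ by $\chi_U$ on the left.

Next let $\ve\to0$. Dominated convergence applies, because
\[
\int(1+|w|)|\xi|^2\chi_U\dd\xi\le C(\rho+\rho|u|^3+\rho^{\gamma+\theta})\in L^1_\loc(\Omega).
\]
By \eqref{moments} we arrive at
\[
\int r^{n-1}\big(\eta_*\,\p_t\phi+(\eta_*+p)u\,\p_r\phi\big)\dd z\ge0.
\]
This is \eqref{localE} for radial test functions. The general case follows by averaging the test function over $O(n)$. The proof of Theorem \ref{main} is complete.\qed

\end{document}
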